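# Lorentzian statistics of wave functions in band random systems of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Li and Wang conjectured that ratios of coupled eigenfunction components (Riccati variables) have a Lorentzian distribution. We prove this in the bulk of the spectrum for Gaussian band random matrices of large band width $b$, in every dimension and for all linear sizes above $b^{1+\epsilon}$, without assuming localization or delocalization. The law holds for all bulk eigenfunctions at once, with exponentially small failure probability. It also holds in small windows of the sample and for Riccati variables of every fixed type. When a periodic Hamiltonian is added, the eigenfunctions are locally an explicit Gaussian field times an envelope. This gives the centre of the shifted Lorentzian, and an example in which the conjecture fails.

---

The components of an eigenfunction of a disordered system fluctuate in two ways. They oscillate from site to site, and they follow an envelope that may vary over exponentially many orders of magnitude. Gaussian statistics, as in the Porter–Thomas law and Berry's random waves [1], can therefore hold only after the envelope is removed. For band matrices this picture comes from the supersymmetric calculations of Fyodorov and Mirlin [2].

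Hu, Li and Wang [3] proposed a statistic that removes the envelope automatically, the ratio of two components coupled by the perturbation. They derived its Lorentzian distribution for the Gaussian orthogonal ensemble and conjectured that this form is universal. For band random matrices, localized or extended, their evidence was numerical.

Gaussian eigenvector statistics have since been proved for generalized and deformed Wigner matrices [4, 5] and for random regular graphs [6, 7]. For band matrices, delocalization is known for linear size $L\le b^{2-\epsilon}$ in one dimension [8], and for $L$ polynomial in $b$ in higher dimensions [9]. For one-dimensional block models, the mass profile has been determined at $L\asymp b^2$ [10], and localization and Poisson statistics are known at larger sizes [11]. We know of no proof of the Lorentzian law that covers localized eigenfunctions of band matrices or is uniform in $L$.

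In this Letter we give such a proof. We compute the expected number of exceptional eigenfunctions by a Kac–Rice formula and show that it is exponentially small. The closest earlier work is that of Backhausz and Szegedy [6], who used entropy to treat all almost eigenvectors of a random regular graph together, and that of Fyodorov, Shcherbina and Shcherbina [12], who applied a Kac–Rice formula to the mean-field Rosenzweig–Porter model. The new step is a bound that is sharp to exponential order for arbitrary envelopes and boundary conditions.

Consider, on a cube $\Lambda\subset\mathbb Z^d$ of side $L$ with open boundaries, the Hamiltonian
$$H=H_0+V .$$
Here $H_0$ is the restriction of a fixed real symmetric periodic operator of finite range, possibly zero. The matrix $V$ is real symmetric. Its entries are independent up to symmetry, centred and Gaussian, with variances
$$S_{ij}=W^{-1}\mathbf 1\{|i-j|\le b\},\qquad W=(2b+1)^d ,$$
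where $|\cdot|$ is the maximum norm. The normalized eigenpairs are $(E_\alpha,\psi_\alpha)$. In the terminology of [3], $p=\psi_{i+r}/\psi_i$ is a Riccati variable of type $n=\lceil |r|/b\rceil$.

Let $\mu$ be the density of states of $H_0$. We use the following facts [13]. For $\operatorname{Im}z>0$ the equations
$$\omega=z+m,\qquad m=\int\frac{d\mu(\lambda)}{\lambda-\omega}\tag{1}$$
have a unique solution with $\operatorname{Im}\omega>0$. The function $m(z)$ is the Stieltjes transform of a continuous probability density $\varrho$, and it continues analytically across the set $\{\varrho>0\}$.

Fix a compact interval $I$ in that set. For $E\in I$ let $Z$ be the centred Gaussian field on $\mathbb Z^d$ with covariance
$$K=|H_0-\omega(E)|^{-2}.$$
By (1), the diagonal of $K$ has average $1$.

Fix $0<\epsilon\le 1/12$ and put $\eta=b^{-\epsilon}$. A *window* is any cube $\Delta\subset\Lambda$ of side $R\ge b/\eta^2$, possibly $\Lambda$ itself. Put $N=R^d$. The weight and the local intensity of a vector $\psi$ in the window are
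$$\|\psi\|_\Delta^2=\sum_{i\in\Delta}\psi_i^2,\qquad P_i=\sum_{j\in\Delta}S_{ij}\psi_j^2 .$$
Take $n\ge1$, offsets $r_1,\dots,r_M$ of norm at most $nb$, and a 1-Lipschitz function $F:\mathbb R^M\to[-1,1]$. Set
$$\delta(E,\psi)=\frac1N\Big|\sum_i\Big[F\Big(\frac{\psi_{i+r_1}}{\sqrt{P_i}},\dots,\frac{\psi_{i+r_M}}{\sqrt{P_i}}\Big)-\mathbb EF(Z_{i+r_1},\dots,Z_{i+r_M})\Big]\Big| ,$$
where $i$ and all $i+r_a$ lie in $\Delta$. Throughout, $b$ is large, and the constants $C,c>0$ depend only on $d,H_0,I,\epsilon,M$. Nothing depends on $L$.

**Theorem 1.** *For every window,*
$$\mathbb E\sum_{\alpha:\,E_\alpha\in I}\|\psi_\alpha\|_\Delta^2\;\mathbf 1\{\delta(E_\alpha,\psi_\alpha)>Cn\sqrt\eta\}\le e^{-\eta N}.\tag{2}$$

The ratio of two jointly Gaussian centred variables is Lorentzian. The predicted distribution is therefore the following average over a period cell of $H_0$:
$$f_{E,r}(p)=\Big\langle\frac{a_i/\pi}{(p-s_i)^2+a_i^2}\Big\rangle_i,\qquad s_i=\frac{K_{i,i+r}}{K_{ii}},\qquad a_i^2=\frac{K_{i+r,i+r}}{K_{ii}}-s_i^2 .\tag{3}$$
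Call $\psi_\alpha$ *regular in $\Delta$* if, for every $r\ne0$ of type $n\le\eta^{-1/2}$, the empirical distribution of its ratios $\psi_{i+r}/\psi_i$ in $\Delta$ is within Kolmogorov distance $C\sqrt n\,\eta^{1/4}$ of $f_{E_\alpha,r}$.

**Theorem 2.** *Let $L\ge b^{1+2\epsilon}$, and consider the eigenfunctions with energy in $I$.*

*(i) With probability at least $1-e^{-\eta L^d/2}$, all of them are regular in $\Lambda$.*

*(ii) The expected number of them that fail to be regular in some window where they have weight at least $e^{-b}$ is at most $e^{-b}L^d$.*

We first prove the theorems and then apply them to three models. We shall use the standard Hilbert–Schmidt inequality for bounded self-adjoint $A,B$,
$$\|f(A)Y-Yf(B)\|_{HS}\le \operatorname{Lip}(f)\,\|AY-YB\|_{HS}.\tag{4}$$
Suppose $B$ acts on a cube of side $\ell$ and agrees with $H_0$ up to $O(\ell^{d-1})$ bounded entries and an error of norm $O(\ell^{-1/2})$. Taking $A=H_0$ and $Y$ the inclusion of the cube gives
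$$\ell^{-d}\operatorname{Tr}f(B)=\int f\,d\mu+O(\operatorname{Lip}(f)\,\ell^{-1/2}).\tag{5}$$

*Counting Eigenfunctions.* – Almost surely no eigenfunction has a zero component. Indeed, the resultant of the characteristic polynomials of $H$ and of $H$ with one site deleted is a polynomial in $V$. It is nonzero when $H$ has distinct diagonal entries and a weak coupling along a spanning tree. It follows that the eigenvalues are simple and strictly increasing in each $V_{ii}$. So, almost surely, none is an eigenvalue of the block $H_{\rm out}$ on $\Lambda\setminus\Delta$.

Condition on all entries outside $\Delta\times\Delta$. From now on $\psi$ denotes a vector on $\Delta$. The restriction of an eigenfunction solves $(H_\Delta-\Sigma-E)\psi=0$, that is,
$$V\psi=y:=(E-H_0+\Sigma)\psi,\qquad \Sigma(E)=H_{\Delta,\rm out}(H_{\rm out}-E)^{-1}H_{{\rm out},\Delta}.\tag{6}$$
The symmetric matrix $\Sigma$ is supported on the layer $\partial$ of sites within distance $b$ of $\mathbb Z^d\setminus\Delta$. We have $|\partial|\le C\eta^2N$, and we write $\Delta^\circ=\Delta\setminus\partial$.

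Freeze the off-diagonal entries and let $\psi$ be a unit vector. As in the Kunz–Souillard method [14], (6) determines the diagonal of $V$ as a function of $(E,\psi)$, and
$$\psi_i\,dV_{ii}=\big[(1+\Sigma')\psi\,dE-(H_\Delta-\Sigma-E)\,d\psi\big]_i .$$
The Jacobian is $(1+\psi\cdot\Sigma'\psi)\,|{\det}'|/\prod_i|\psi_i|$, where $\det'$ is the determinant of $H_\Delta-\Sigma-E$ on $\psi^\perp$. Its first factor equals $\|\psi_\alpha\|_\Delta^{-2}$ and cancels the weight in (2).

Divide the density of the diagonal by $\prod_i|\psi_i|$ and average over the off-diagonal entries. The result is the density of $V\psi$ at $y$:
$$\Phi(\psi)=\det(2\pi\mathcal C)^{-1/2}e^{-Q/2},\qquad \mathcal C=\operatorname{Cov}(V\psi),\qquad Q=y\cdot\mathcal C^{-1}y .$$
Suppose that $|\det'|\le\mathcal J_E$ on an event $\mathcal G$. Since $\sum_\alpha\|\psi_\alpha\|^2_\Delta=N$, the area formula bounds the conditional expectation in (2) by
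$$N\,\mathbb P(\mathcal G^c)+\int_I dE\;\mathcal J_E\int_{\|\psi\|=1}\Phi(\psi)\,\mathbf 1\{\delta>Cn\sqrt\eta\}\,d\psi .\tag{7}$$

*The Determinant.* – Put $\mathcal L(z)=\int\log|\lambda-\omega|\,d\mu+\frac12\operatorname{Re}(m^2)$.

**Lemma 1.** *On an event $\mathcal G$ of probability at least $1-C\eta^{-2}e^{-N}$, we have $\log|\det(H_\Delta-z)|\le N\mathcal L(z)+C\eta N$ for all $z\in I+i\eta$.*

*Proof.* First replace $\Delta$ by a torus whose side is a multiple of the period and within $O(1)$ of $R$. Let $z=E+i\nu$ with $\eta\le\nu\le b$. Let $G$ be the resolvent and $g$ its expected normalized trace. Gaussian integration by parts gives
$$(H_0-z-g)\,\mathbb EG=1+\mathbb E[(\mathcal S-g)G],$$
where $\mathcal S_{ii}=\sum_jS_{ij}G_{jj}$ and $\mathcal S_{ij}=S_{ij}G_{ij}$ for $i\ne j$.

Periodicity gives $\mathbb E\mathcal S_{ii}=g+O(1/b\nu)$. The Poincaré inequality gives $\operatorname{Var}G_{jj}\le C/(W\nu^4)$. Hence $\mathbb E\|\mathcal S-g\|_{HS}^2\le CNb^{-1}(\nu^{-2}+\nu^{-4})$, and by (5)
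$$g=\int\frac{d\mu(\lambda)}{\lambda-z-g}+\mathrm{err},\qquad |\mathrm{err}|\le Cb^{-1/2}(\nu^{-2}+\nu^{-4})\le\nu/2 .$$
As in [15], uniqueness in (1) gives $g=m(z+\mathrm{err})+\mathrm{err}$. Thus $|g-m(z)|\le Cb^{-1/2}(\nu^{-2}+\nu^{-6})$. Returning to $\Delta$ is a change of rank $O(\eta^2N)$, which alters $g$ by $O(\eta^2/\nu)$.

The $\nu$-derivatives of $N^{-1}\mathbb E\log|\det(H_\Delta-z)|$ and $\mathcal L(z)$ are $\operatorname{Im}g$ and $\operatorname{Im}m$. Both functions equal $\log b+O(1/b)$ at $\nu=b$. At $\nu=\eta$ they therefore differ by at most $C(b^{-1/2}\eta^{-5}+\eta^2\log b)\le C\eta$.

Finally, $N^{-1}\log|\det(H_\Delta-z)|$ has Lipschitz constant $\sqrt{2/(NW)}/\eta$ in the standardized entries. It exceeds its mean by $\eta$ with probability at most $e^{-\eta^4NW/4}\le e^{-N}$. It is $1/\eta$-Lipschitz in $E$, so a grid of mesh $\eta^2$ suffices. ∎

From now on $E$ is fixed, $\omega,m,\mathcal L$ are evaluated at $z=E+i\eta$, and $\kappa=\operatorname{Im}\omega\ge c$.

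Choose $J\subset\partial$ to maximize $|\det\Sigma_{JJ}|$, the empty minor being $1$. Expansion in principal minors gives $|\det(1+i\Sigma)|\le2^{|\partial|}|\det\Sigma_{JJ}|$. If $\sigma_j$ are the eigenvalues of $\Sigma$, then
$$|{\det}'|\le\eta^{-1}|\det(H_\Delta-\Sigma-z)|\le\eta^{-1}|\det(H_\Delta-z)|\prod_j(1+|\sigma_j|/\eta).$$
The product is at most $(\sqrt2/\eta)^{|\partial|}|\det(1+i\Sigma)|$. So we may take
$$\mathcal J_E=e^{N\mathcal L+C\eta N}\,|\det\Sigma_{JJ}| .\tag{8}$$

*The Covariance.* – If $X$ is a box with sides at most $b/4$ and $i$ is within $b/2$ of $X$, then
$$P_i\ge W^{-1}\|\psi\|_X^2 .\tag{9}$$
Partition $\Delta$ into boxes with sides between $b/8$ and $b/4$. Summing (9) over them gives
$$\sum_i\frac{\psi_i^2}{P_i}+\sum_{i,j:\,(H_0)_{ij}\ne0}\frac{\psi_j^2}{P_i}\le CN .\tag{10}$$

**Lemma 2.** *We have $\mathcal C\le2\operatorname{diag}P$ and $\log\det\mathcal C\ge\sum_i\log P_i-CN/W$.*

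*Proof.* Put $\mathcal A=\sum_{i,j}S_{ij}(h_i\psi_j+h_j\psi_i)^2$. Then $\mathcal A/4\le h\cdot\mathcal Ch\le\mathcal A/2$, which gives the first claim.

The terms of $\mathcal A$ with $i,j$ in one box $X$ sum to at least $2W^{-1}\|h\|_X^2\|\psi\|_X^2$. This controls $\sum_{i\in X,j\in X'}S_{ij}h_i^2\psi_j^2$ whenever $\|\psi\|_{X'}\le\|\psi\|_X$. The reversed terms are controlled through $h_j^2\psi_i^2\le2(h_i\psi_j+h_j\psi_i)^2+2h_i^2\psi_j^2$. Each box is coupled to $O(1)$ others, so $\mathcal C\ge c\operatorname{diag}P$.

Write $\mathcal C=P^{1/2}(1+Y)P^{1/2}$. Then $1+Y\ge c$ and $\operatorname{Tr}Y=0$. By (10), $\operatorname{Tr}Y^2\le\sum_i\psi_i^2/(WP_i)\le CN/W$. Now use $\log(1+x)\ge x-Cx^2$ for $1+x\ge c$. ∎

*A Matrix Inequality.* – A non-flat envelope can lower $Q$. The next lemma limits this gain, and it is what lets us cover the whole bulk.

**Lemma 3.** *Let $U$ be real symmetric, and let $D,D^*$ be positive diagonal matrices with $\pm U\le D$ and $\pm U\le D^*$. Given a vector $u$, put $x_k=D_k/D_k^*$ and $q_k=u_k\log x_k/(x_k-1)$, with $q_k=u_k$ if $x_k=1$. Then $q\cdot Dq\le u\cdot D^*u$ and*
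$$2q\cdot(D^*+U)u-q\cdot(D+U)q\ \ge\ u\cdot(D^*+U)u-\sum_kD_k^*u_k^2\log x_k .$$

*Proof.* The first claim is the inequality $\sqrt x\,|\log x|\le|x-1|$. For the second, rescale so that $D^*=1$, and put
$$\chi(x)=\frac{x-1-\log x}{(x-1)^2}=\int_0^1\frac{dt}{x+(1-t)/t},\qquad g(x)=\frac1{\chi(x)}-x=\frac{x\log x-x+1}{x-1-\log x}.$$
On $(0,\infty)$ we have $g>0$ and $g(1/x)=1/g(x)$. The Cauchy–Schwarz inequality, applied to the integral, gives $\operatorname{Im}g\ge0$ in the upper half-plane. By the Nevanlinna representation [16], $g$ is a nonnegative mixture of the functions $1$, $x$ and $x/(x+t)$, $t>0$.

We now use the interpolation argument of Foiaş, Lions and Donoghue [17]. Each of these functions $f$ satisfies $Uf(D^{-1})U\le f(D)$. For the first two this restates the hypotheses. For the third it follows by applying $U$ to the decompositions in
$$h\cdot\frac D{D+t}h=\min_{h=h_1+h_2}\big(\|h_1\|^2+t^{-1}h_2\cdot Dh_2\big).$$
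Hence $Ug(D)^{-1}U\le g(D)$. So $U\le g(D)$, which means $D+U\le1/\chi(D)$.

With $w=u-q=\chi(D)(D-1)u$, the left side of the claim equals
$$u\cdot(1+U)u-u\cdot(D-1)u+2w\cdot(D-1)u-w\cdot(D+U)w .$$
The last two terms sum to at least $u\cdot(D-1-\log D)u$. ∎

*Coarse Graining.* – Let $\psi^\circ$ be the restriction of $\psi$ to $\Delta^\circ$, and let $P^\circ\le P$ be its local intensity there. Bounds (9) and (10) also hold for $\psi^\circ,P^\circ$.

Put $\ell=\lceil\sqrt b\rceil$ and consider the $\ell$ diagonal translates of the grid of cubes of side $\ell$. A pair $i,j$ with $(H_0)_{ij}\ne0$ is separated by only $O(1)$ of these grids. So for each $\psi^\circ$ some grid satisfies
$$\sum_{\text{separated pairs in }\Delta^\circ}\psi_j^2/P_i^\circ\le CN/\ell .\tag{11}$$
We fix a grid and integrate only over vectors satisfying (11). This costs a factor $\ell$ in (7). We use three partitions.

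- The *blocks* are the grid cubes contained in $\Delta^\circ$ that do not touch its faces. Every other site of $\Delta^\circ$ is a one-site block.
- The *cells* $X$ are boxes made of blocks, with sides between $b/8$ and $b/4$. Write $X\sim X'$ if two cells coincide or touch. A cell is *inner* if its distance from $\partial$ exceeds $2b$, and *deep* if it exceeds $4b$. Only $O(\eta^2N)$ sites lie outside deep cells.
- Restrict $H_0$ to each block and round its eigenvalues to $\ell^{-1/2}\mathbb Z$. Call the result $\hat H$, with eigenvalues $\lambda_k$ and orthonormal modes $\phi_k$. The modes of a block are labelled by its sites, in any order. A *class* $\mathfrak g$ consists of the $n_{\mathfrak g}$ modes of one block that share an eigenvalue. There are $\mathcal N\le CNb^{-1/4}$ classes.

Let $\hat\psi_k=\phi_k\cdot\psi$, and let $\rho_k$ be the mean of $\hat\psi_l^2$ over the class of $k$. Define
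$$v_k=\operatorname{Im}\frac1{\lambda_k-\omega},\qquad D_k^*=\frac\kappa{v_k}=|\lambda_k-\omega|^2,\qquad u_k=\operatorname{Re}\frac1{\lambda_k-\omega},$$
except that $u_k=0$ outside inner cells. Note that $c\le v_k\le C$.

Put $S^0_{kl}=1/W$ if the blocks of $k$ and $l$ are within distance $b$, and $S^0_{kl}=0$ otherwise. By (5) and $\kappa=\operatorname{Im}m+\eta$, the numbers $\beta_k=\kappa-(S^0v)_k$ lie in $[\eta/2,C]$. In inner cells they are at most $2\eta$. Set
$$S^+_{kl}=S^0_{kl}+\sum_X\mathbf 1\{k,l\in X\}\frac{\beta_k\beta_l}{\sum_{j\in X}\beta_jv_j}.$$
This matrix is symmetric, constant on pairs of blocks, and entrywise at least $S$. It satisfies $S^+v=\kappa$ exactly. Put
$$P^+=S^+\rho=S^+(\psi^\circ)^2,\qquad D_k=\frac{P_k^+}{\rho_k},\qquad t_k=\log\frac{\rho_k}{v_k},\qquad T_k=\log\frac{P_k^+}\kappa .$$
Then $\log(D_k/D_k^*)=T_k-t_k$. The Schur test with the vectors $\rho$ and $v$ gives $\pm S^+\le D$ and $\pm S^+\le D^*$.

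*The Envelope.* – Let $\varphi(x)=e^x-1-x$. Since $S^+v=\kappa$ and $S^+(ve^t)=\kappa e^T$,
$$\mathcal D:=\sum_k\kappa v_k(T_k-t_k)=\sum_{k,l}v_kS^+_{kl}v_l\,\varphi(t_l-T_k)\ge0 .\tag{12}$$
The positivity is an inequality of Friedland and Karlin [18]. We use $\mathcal D$ to measure how far the envelope is from flat. Put
$$\Upsilon(x)=\min(x^2,|x|),\qquad \theta_X=\log\Big(\sum_{k\in X}\rho_k\Big/\sum_{k\in X}v_k\Big).$$

**Lemma 4.** *We have*
$$\sum_X\sum_{k\in X}\big[\varphi(t_k-\theta_X)+\Upsilon(T_k-\theta_X)\big]+W\sum_{X\sim X'}\Upsilon(\theta_X-\theta_{X'})\le C\mathcal D,\tag{13}$$
$$\sum_{i\in\Delta^\circ}\log(P_i^+/P_i^\circ)\le C\eta N+Cb^{-1/2}\mathcal D .\tag{14}$$

*Proof.* We have $S^+_{kl}\ge1/W$ for $k\in X$ and $l\in X'\sim X$. The number $\theta_X$ minimizes $\theta\mapsto\sum_{l\in X}v_l\varphi(t_l-\theta)$. Comparing with $\theta=T_k$ and averaging over $k\in X$ bounds the first term of (13).

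Next, $\Upsilon\le C\varphi$ and $\Upsilon(x+x')\le C\Upsilon(x)+C\Upsilon(x')$. Write $T_k-\theta_{X'}=(T_k-t_l)+(t_l-\theta_{X'})$ and average over $l\in X'$. This gives $\sum_{X\sim X'}\sum_{k\in X}\Upsilon(T_k-\theta_{X'})\le C\mathcal D$, and the rest of (13) follows.

For (14), bound (9) shows that $S^+-S^0$ contributes at most $C\eta P_i^\circ$ to $P_i^+$ in inner cells, and at most $CP_i^\circ/\eta$ elsewhere. This costs $C\eta N$ in total.

It remains to enlarge the cube of radius $b$ around $i$ to radius $b+2\ell$, with $\psi^\circ$ extended by zero. Move one face at a time, say the upper face in direction 1. The ratio of the new weight to the old one can only increase if we discard the sites below the lower face of the cell $X\ni i$. With the other coordinates of $i$ fixed, this ratio is then $\mathcal M(i_1+2\ell)/\mathcal M(i_1)$ for an increasing function $\mathcal M$. Its values lie between $\|\psi\|_X^2$ and the weight of the $2b$-neighbourhood of $X$.

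The sum of the logarithms over $i_1$ telescopes. It is at most $2\ell$ times the logarithm of the ratio of those two weights. Also $\log\|\psi\|_X^2=\theta_X+\log W+O(1)$. By (13), the sum over all lines, cells and faces is at most $C(\ell/b)(N+\mathcal D)$. ∎

*The Density.* – Put $\gamma_j=\log(P_j/P_j^\circ)\ge0$ for $j\in\Delta^\circ$. On $\partial$ put $w_i=(\Sigma\psi)_i$ if $i\in J$, and $w_i=\psi_i$ otherwise.

**Lemma 5.** *If (11) holds, then*
$$\Phi(\psi)\le e^{-N\mathcal L+C\eta N-\mathcal D/3-\frac12\sum_j\gamma_j}\prod_k(2\pi e\rho_k)^{-1/2}\prod_{i\in\partial}P_i^{-1/2}e^{-\eta w_i^2/(8P_i)} .$$

*Proof.* Take $q$ from Lemma 3 with $U=S^+$, and put $\mathsf e=(D^*+S^+)u$. Both vectors are constant on classes. By (5), $\mathsf e_k=\lambda_k-E+O(\eta)$ in deep cells, and $\mathsf e_k=O(1)$ everywhere. Define
$$h=-\sum_k\frac{q_k\hat\psi_k}{\rho_k}\phi_k,\qquad \tilde y=-\sum_k\mathsf e_k\hat\psi_k\phi_k .$$
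The vector $h$ vanishes outside inner cells. Since $S\le S^+$ entrywise,
$$h\cdot\mathcal Ch\le\tfrac12\sum_{i,j\in\Delta^\circ}S^+_{ij}(h_i\psi_j+h_j\psi_i)^2=q\cdot(D+S^+)q .$$
Also $h\cdot\tilde y=q\cdot\mathsf e$ and $\sum_iP_i^+h_i^2=q\cdot Dq\le N$.

In inner cells,
$$y-\tilde y=(\hat H-H_0)\psi+\sum_k(\mathsf e_k-\lambda_k+E)\hat\psi_k\phi_k .$$
By (9) and (11), the sum of $(y-\tilde y)_i^2/P_i^+$ over these cells is at most $C\eta^2N$. So $|h\cdot(y-\tilde y)|\le C\eta N$. The bound $Q\ge2h\cdot y-h\cdot\mathcal Ch$ and Lemma 3 now give
$$Q\ge u\cdot\mathsf e-\sum_kD_k^*u_k^2(T_k-t_k)-C\eta N .$$

In inner cells $D_k^*u_k^2=1-\kappa v_k$, so (5) gives $u\cdot\mathsf e=N+N\operatorname{Re}(m^2)+O(\eta N)$. In every cell $0\le1-\kappa v_k\le1$, and (9) gives $\sum_{k\in X}(t_k-T_k)_+\le\sum_{k\in X}e^{t_k-T_k}\le CW$. We may therefore replace $D_k^*u_k^2$ by $1-\kappa v_k$ in the remaining cells at cost $C\eta^2N$. This yields
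$$Q\ge Q_0:=N+N\operatorname{Re}(m^2)-\sum_k(T_k-t_k)+\mathcal D-C\eta N ,$$
and the same bound shows that $Q_0\le CN$.

Next write $Q\ge(1-\eta)Q_0+\eta Q$. Using $\mathcal C\le2\operatorname{diag}P$ and (10), we get
$$Q\ge Q_0-C\eta N+\frac\eta4\sum_{i\in\partial}\frac{w_i^2}{P_i}.$$
Finally, by (5),
$$\sum_k(T_k-t_k)=\sum_k\log\frac{P_k^+}{\rho_k}-2N\int\log|\lambda-\omega|\,d\mu+O(\eta N).$$
Insert these estimates, Lemma 2 and (14) into the formula for $\Phi$. ∎

*The Boundary Layer.* – We now integrate out the components in $\partial$. Let $j(i)$ be the coordinatewise projection of $i$ onto $\Delta^\circ$. For $i\in\partial$ it is a one-site block within distance $b$ of $i$, so $P_i\ge\psi_{j(i)}^2/W$.

In the other direction, $\psi_l^2\le WP_{j(l)}$ for every $l\in\Delta$, and the projection does not increase distances. Hence
$$P_i\le W\max_{j'}P_{j'}\le W\kappa\max_{j'}e^{T_{j'}+\gamma_{j'}},$$
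where $j'\in\Delta^\circ$ and $|j'-j(i)|\le b$.

For these $j'$, the term $\varphi(t_{j(i)}-T_{j'})$ occurs in (12) with coefficient at least $c/W$. Each $j'$ arises for $O(W)$ sites $i$, and $\varphi(x)\ge|x|-1$. Therefore
$$\sum_{i\in\partial}\big|\log(P_i/\psi_{j(i)}^2)\big|\le C|\partial|\log b+CW^2\Big(\mathcal D+\sum_j\gamma_j\Big).\tag{15}$$

Put $\vartheta=W^{-3}$. For $x>0$ we have $xe^{-\eta x^2/8}\le(8/\eta)e^{-\vartheta|\log x|}$. With $x=|w_i|/\sqrt{P_i}$ this gives
$$P_i^{-1/2}e^{-\eta w_i^2/(8P_i)}\le\frac8\eta\;e^{\frac\vartheta2|\log(P_i/\psi_{j(i)}^2)|}\;\frac{e^{-\vartheta|\log|w_i/\psi_{j(i)}||}}{|w_i|}.$$
The last factor has integral $4/\vartheta$ in $w_i$. By (15), the product of the middle factors is absorbed by the exponent in Lemma 5. The linear change of variables from $\psi|_\partial$ to $w$ has Jacobian $|\det\Sigma_{JJ}|$, which cancels the factor in (8). We obtain a bound that no longer involves $\Sigma$:
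$$\mathcal J_E\int\Phi(\psi)\prod_{i\in\partial}d\psi_i\le e^{C\eta N-\mathcal D/4}\prod_k(2\pi e\rho_k)^{-1/2}.\tag{16}$$

*Gaussian Statistics.* – We complete the proof of Theorem 1. Keep in $\delta$ only the sites $i$ in inner cells with all $i+r_a\in\Delta^\circ$. This changes $\delta$ by $O(n\eta^2)$. The result depends only on $\psi^\circ$ and is scale invariant. Since $\Phi$ is homogeneous of degree $-N$, the integral over the sphere in (7) equals the integral over the region $0\le t_{\mathfrak g_0}\le2$ of $\mathbb R^\Delta$, for any fixed class $\mathfrak g_0$.

Use polar coordinates in each class, with $\xi=\sum_k\hat\psi_k\rho_k^{-1/2}\phi_k$. Then
$$\prod_k(2\pi e\rho_k)^{-1/2}\,d\psi^\circ=\mathbb P(d\xi)\prod_{\mathfrak g}\frac{(n_{\mathfrak g}/2e)^{n_{\mathfrak g}/2}}{\Gamma(n_{\mathfrak g}/2)}\,dt_{\mathfrak g},$$
where $\xi$ is uniform on the product of spheres of radii $\sqrt{n_{\mathfrak g}}$. Each constant is at most $\sqrt{n_{\mathfrak g}}$, so their product is at most $b^{C\mathcal N}\le e^{\eta N}$.

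Join the classes by a tree of bounded degree, using a path within each cell and a spanning tree of touching cells. By (13), the sum of $\Upsilon(t_{\mathfrak g}-t_{\mathfrak g'})$ over its edges is at most $C\mathcal D$. Thus $\int e^{-\mathcal D/8}\prod dt_{\mathfrak g}\le C^{\mathcal N}$. For a constant $A\ge1$, the region $\mathcal D>A\eta N$ therefore contributes at most $e^{(C-A/8)\eta N}$ to (7).

Now fix $t$ with $\mathcal D\le A\eta N$, and put $\tau_i^2=\kappa e^{\theta_X}$ for $i\in X$. Since $(e^{x/2}-1)^2\le\varphi(x)$, (13) gives
$$\big\|\psi^\circ/\tau-|\hat H-\omega|^{-1}\xi\big\|^2=\sum_X\sum_{k\in X}\frac{v_k}\kappa\big(e^{(t_k-\theta_X)/2}-1\big)^2\le CA\eta N .\tag{17}$$
Split each $r_a$ into $O(n)$ steps of length at most $b/8$. Then (13), (14) and the triangle inequality give, over the retained sites,
$$\sum_i\min\big(1,\log^2(\tau_{i+r_a}^2/P_i)\big)\le CAn^2\eta N .$$
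Also $\|\psi^\circ/\tau\|^2\le CN$. By the Cauchy–Schwarz inequality, replacing $\psi_{i+r_a}/\sqrt{P_i}$ by $(\psi/\tau)_{i+r_a}$ changes $\delta$ by $O(n\sqrt{A\eta})$.

The function $\Psi(x)=N^{-1}\sum_iF(x_{i+r_1},\dots,x_{i+r_M})$ is $\sqrt{M/N}$-Lipschitz. So (17) yields
$$\delta\le\big|\Psi(|\hat H-\omega|^{-1}\xi)-\mathbb E\Psi(Z)\big|+Cn\sqrt{A\eta}.$$

Let $\zeta$ be Gaussian white noise on $\mathbb Z^d$, with restriction $\zeta^\circ$ to $\Delta^\circ$. Realize $\xi$ by normalizing $\zeta^\circ$ in each class, and put $Z=|H_0-\omega(E)|^{-1}\zeta$. We need three facts.

- The distance $\|\xi-\zeta^\circ\|$ is a 1-Lipschitz function of $\zeta$ with second moment at most $2\mathcal N$.
- The function $\Psi(|\hat H-\omega|^{-1}\zeta^\circ)$ is $C/\sqrt N$-Lipschitz in $\zeta$.
- By (4) and $|\omega-\omega(E)|\le C\eta$, we have $\mathbb E\big\||\hat H-\omega|^{-1}\zeta^\circ-Z\big\|^2_{\Delta^\circ}\le C\eta^2N$.

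Gaussian concentration now gives $\delta\le Cn\sqrt{A\eta}$ outside a set of $\xi$ of probability $3e^{-A\eta N/2}$. By (16), that set contributes at most $e^{(C-A/2)\eta N}$ to (7). Choosing $A$ large and using Lemma 1 proves Theorem 1. ∎

*Riccati Variables.* – To prove Theorem 2, take the offsets $r$ and $0$, and put $h=\sqrt n\,\eta^{1/4}\le1$. The set $\{(x_1,x_2):x_1/x_2\le p\}$ is bounded by two lines. Its indicator lies between two $1/h$-Lipschitz functions that differ only within distance $h$ of these lines. Since $c\le K\le C$, that neighbourhood has Gaussian measure $O(h)$.

Theorem 1, applied to $h$ times these functions, gives the distribution function at $p$ with error $O(n\sqrt\eta/h+h)=O(h)$. By monotonicity it suffices to check $b$ values of $p$, equally spaced in $\arctan p$. There are at most $CbN$ choices of $(p,r)$, so
$$\mathbb E\sum_{\alpha:\,E_\alpha\in I}\|\psi_\alpha\|_\Delta^2\,\mathbf 1\{\psi_\alpha\text{ is not regular in }\Delta\}\le e^{-\eta N/2}.$$
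For $\Delta=\Lambda$ every weight is $1$, which gives (i). Summing over all windows bounds the expected number in (ii) by $e^bL^d\sum_{R\ge b/\eta^2}e^{-\eta R^d/2}\le e^{-b}L^d$. ∎

*Band Random Matrix Model.* – Take $H_0=0$. For $d=1$ this is, after rescaling, the band model of [3]. For $|E|<2$ we have $|\omega(E)|=1$ and hence $K=1$. So $\psi_i^2/P_i$ follows the Porter–Thomas law, and for every offset
$$f_{E,r}(p)=\frac{1/\pi}{1+p^2}.$$
With $\epsilon=1/12$, the error for type $n$ is $O(\sqrt n\,b^{-1/48})$. The Lorentzian thus holds for all types $n=o(b^{1/24})$. In particular, the deviation reported in [3] for type IV at $b=5$ disappears in the bulk as the band widens.

For a localized eigenfunction in a long sample, Theorem 2(i) mostly samples the exponentially small tails, and Theorem 2(ii) describes the core. If $L^d\le e^{b/2}$, then with probability at least $1-e^{-b/2}$ part (ii) has no exceptions at all.

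*Tight Binding Model with Band Disorder.* – If $H_0$ is translation invariant, then $K_{ii}=1$. Formula (3) reduces to a single Lorentzian with centre $s=K_{0r}$ and width $\sqrt{1-s^2}$. This is the general form fitted in [3], and its centre is now determined by (1).

For nearest-neighbour hopping of amplitude $t_0>0$ and a unit offset along an axis,
$$s=\frac1{2dt_0}\int\frac{\lambda\,d\mu(\lambda)}{|\lambda-\omega(E)|^2}=\frac{E+2\operatorname{Re}m(E)}{2dt_0}.$$
Since $\mu$ is symmetric, $s$ has the sign of $\operatorname{Re}\omega(E)$. If $\operatorname{Re}\omega(E)=0$, then (1) and the symmetry give $\operatorname{Re}m=0$ and so $E=0$. The Lorentzian is therefore shifted at every nonzero bulk energy.

*Alternating Potential.* – Finally, take $d=1$ and a diagonal $H_0$ with entries $(-1)^iE_0$, where $E_0\neq0$. For odd $r$, formula (3) becomes
$$f_{E,r}(p)=\frac12\Big[\frac{a/\pi}{p^2+a^2}+\frac{a^{-1}/\pi}{p^2+a^{-2}}\Big],\qquad a=\Big|\frac{E_0-\omega(E)}{E_0+\omega(E)}\Big| .$$
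Again $\mu$ is symmetric, so $a\ne1$ at every nonzero bulk energy. This density has four poles and is not a Lorentzian. Already for $r=1$, the type I distribution collected over all sites violates the conjecture. The unequal widths come from the Breit–Wigner variance profile known in mean-field models [5].

In conclusion, bulk eigenfunctions of a periodic Hamiltonian with wide-band Gaussian disorder are locally Gaussian up to an envelope, uniformly in the size of the system. Their Riccati variables are Lorentzian on each sublattice, and on the whole lattice when $H_0$ is translation invariant. The results concern distributions collected over sites, as in [3], and we have not optimized the exponents. Non-Gaussian entries, the spectral edges, and the Lipkin, billiard and diagonal-disorder models of [3] are not covered.
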